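\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[textwidth=165mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathrm{C}}
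\newcommand{\hC}{\widehat{\mathrm{C}}}
\newcommand{\Caff}{\mathrm{C}^{\mathrm{aff}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Df}{\mathbf{D}_{\mathrm{f}}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CE}{CE}

\begin{document}

\title{Finite dimensional modules over singular chains on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad identified the representations of the Cartan relations with those finite dimensional modules over the singular chains of a simply connected Lie group that are smooth, vanish on thin simplices and are invariant under subdivision. We show that smoothness alone is enough, for every Lie group: each smooth module is naturally $A_\infty$-isomorphic to the integral of its derivative. For connected groups we classify the smooth modules up to quasi-isomorphism in terms of invariant polynomials. For simply connected groups it follows that integration is an equivalence between the homotopy category of finite dimensional representations and the derived category of all modules with finite dimensional cohomology exactly when the Levi factor is compact. It reaches every such module exactly when the Chern--Weil homomorphism is surjective.
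\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with Lie algebra $\g$. The Eilenberg--Zilber product makes the complex $\C(G)$ of smooth singular chains into a DG algebra. Its infinitesimal counterpart is the DG Lie algebra $\TT\g$, spanned by symbols $L_x$ and $i_x$ that obey the Cartan relations. We write $\Rep_G(\TT\g)$ for the category of finite dimensional representations of $\TT\g$ with a compatible action of $G$. If $G$ is simply connected, these are all the finite dimensional representations. In that case Arias Abad \cite{AA} proved that an integration functor $\I$ and a differentiation functor $\D$ identify $\Rep_G(\TT\g)$ with the category of DG modules $V$ over $\C(G)$ that satisfy four conditions:
\begin{enumerate}
\item[(a)] $V$ is finite dimensional;
\item[(b)] thin simplices act by zero;
\item[(c)] the action depends smoothly on the simplex;
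\item[(d)] the matrix coefficients are alternating and subdivision invariant.
\end{enumerate}
These conditions force the action to be the integral of a differential form, and they are restrictive. For instance, they are not preserved by tensor products (Example \ref{tensor}). We ask what becomes of the theorem when they are removed, while the representations of $\TT\g$ are kept finite dimensional.

Call a module \emph{smooth} if it satisfies (a) and (c). Our first result removes (b) and (d).

\begin{theoremA}
Let $G$ be any Lie group. The functor $\D$ is defined on all smooth modules over $\C(G)$, and $\D\circ\I=\id$. For every smooth module $V$ there is a natural $A_\infty$-isomorphism
\[ F_V\colon V\longrightarrow \I\D(V) \]
whose underlying chain map is the identity. One has $V=\I\D(V)$ if and only if thin simplices act by zero, and then $F_V$ is the identity.
\end{theoremA}

The last sentence recovers the equivalence of \cite{AA} and shows that (d) was redundant there.

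To remove (c) we pass to derived categories. Let $G$ be connected. Denote by $\Ho_G(\TT\g)$ the localization of $\Rep_G(\TT\g)$ at the quasi-isomorphisms. Denote by $\Df(\C(G))$ the derived category of all DG modules with finite dimensional cohomology, with no regularity assumed. Let $H\subseteq G$ be a reductive part of $G$, in the sense of \S\ref{reductive}; for simply connected $G$ this is a Levi subgroup. Let $K\subseteq H$ be a maximal compact subgroup, and let
\[ \res\colon S_H=(\mathrm S\h^*)^H\longrightarrow S_K=(\mathrm S\kk^*)^K\cong\HH^*(BG) \]
be the restriction of invariant polynomials. For simply connected $G$, its image is that of the Chern--Weil homomorphism. Finally, $\Perf(S)$ is the triangulated subcategory generated by $S$ in the derived category of DG $S$-modules.

\begin{theoremB}
For every connected Lie group $G$ there is a square, commutative up to natural isomorphism, whose horizontal arrows are equivalences of triangulated categories:
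\[ \xymatrix{
\Ho_G(\TT\g)\ar[r]^-{\simeq}\ar[d]_-{\I} & \Perf(S_H)\ar[d]^-{S_K\otimes^{\mathbf L}_{S_H}-}\\
\Df(\C(G))\ar[r]^-{\simeq} & \Perf(S_K).} \]
The essential image of $\I$ consists of the modules that are quasi-isomorphic to smooth ones. Moreover:
\begin{enumerate}
\item[(1)] $\I$ is an equivalence if and only if $H$ is compact;
\item[(2)] $\I$ is essentially surjective if and only if $\res$ is surjective.
\end{enumerate}
\end{theoremB}

Thus a simply connected group with compact Levi factor, for example a solvable one, satisfies the theorem of \cite{AA} with no condition on the modules beyond finite dimensional cohomology. No other simply connected group does. When (2) fails for a simply connected group, giving up smoothness does not help.

\begin{theoremC}
For a simply connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] The map $\res$ is surjective.
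\item[(2)] Every object of $\Df(\C(G))$ is isomorphic to the integral of a finite dimensional representation of $\TT\g$.
\item[(3)] Every object of $\Df(\C(G))$ is isomorphic to some finite dimensional module, smooth or not.
\end{enumerate}
\end{theoremC}

Smoothness cannot be omitted from Theorem A, even up to quasi-isomorphism: Example \ref{wild} gives a counterexample for a connected group of dimension four. One case is left open. If $G$ is simply connected and $\res$ is not surjective, we do not know whether every finite dimensional module is quasi-isomorphic to a smooth one.

\subsection*{Relationship with local systems and earlier work}

Modules over $\C(G)$ are $\infty$-local systems on $BG$, so Theorem B determines which local systems have a smooth finite dimensional model. The closest earlier result is due to Arias Abad and Quintero V\'elez \cite{AQ}. For compact simply connected $G$ they promote the equivalence of \cite{AA} to an $A_\infty$-quasi-equivalence of DG categories, whose objects still satisfy (a)--(d). Theorem A shows that their DG category of modules does not change, up to equivalence, when (b) and (d) are dropped. For compact connected groups, local systems on $BG$ are described by $L_\infty$-representations in \cite{APQ}. The compact case of Theorem B is a form of the Koszul duality of \cite{GKM,AM} and is essentially known. We include a short proof because we need the equivalence to be given by $\I$. The new content of Theorem B is the noncompact case.

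Several ideas are borrowed. The functor $\I$ and the formulas for $\D$ are those of \cite{AA}. We differentiate cochains by a version of the van Est map of the pair groupoid \cite{MS,La}, which replaces the theorem of Kock used in \cite{AA}. Building coherent multiplicative homotopies by acyclic models is a classical method \cite{GM}. Killing the cohomology of a radical by enlarging finite dimensional modules goes back to Koszul \cite{Ko} and Hochschild \cite{Ho1}. Theorem C rests on Margulis' vanishing theorem, in the form due to Starkov \cite{St}.

Here is a plan of the paper.
\begin{itemize}
\item \S\ref{prelim} sets up notation for representations, modules and their derived categories.
\item \S\ref{smooth} constructs the two functors and proves Theorem A.
\item \S\ref{homotopy} computes the homotopy category of representations and proves Theorem B.
\item \S\ref{examples} contains the examples and the proof of Theorem C.
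\item Appendix \ref{app} constructs an acyclic complex of differential forms needed in \S\ref{homotopy}.
\end{itemize}

\section{Conventions and preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item Scalars are real, differentials have degree $1$, and the Koszul sign rule is in force. A $k$-chain has degree $-k$. A complex is finite dimensional if its total dimension is finite.
\item $\Delta_k=\{1\ge t_1\ge\dots\ge t_k\ge0\}$, and $\iota_k$ is its identity simplex. A smooth simplex is one that extends smoothly to a neighbourhood. It is \emph{thin} if its rank is everywhere less than $k$.
\item $\C(M)$ is the unnormalized complex of smooth singular chains, and $a\times b$ is the Eilenberg--Zilber product. The product of $\C(G)$ is $ab=\mu_*(a\times b)$, where $\mu$ is the multiplication of $G$.
\item A $k$-cochain $c$ on $M$, with values in a finite dimensional vector space, is \emph{smooth} if $p\mapsto c(\sigma(p,-))$ is smooth for every manifold $N$ and every smooth map $\sigma\colon N\times\Delta_k\to M$.
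\item For forms with values in $\End(V)$, the operations $d$ and $\int$ ignore the grading of $\End(V)$.
\end{itemize}

\subsection{Representations and the Weil algebra}

\begin{definition}
A \emph{representation} of $(G,\TT\g)$ is a complex $(V,\delta)$ with a smooth action of $G$ by chain maps, and operators $i_x$ of degree $-1$, linear in $x\in\g$, such that
\[ i_xi_y+i_yi_x=0,\qquad g\,i_x\,g^{-1}=i_{\Ad_gx},\qquad [\delta,i_x]=L_x. \]
Here $L_x$ is the derivative of the action of $G$. The finite dimensional representations form the category $\Rep_G(\TT\g)$. A representation is \emph{locally finite} if it is a union of finite dimensional ones.
\end{definition}

We write $V_\hor$ for the joint kernel of the $i_x$, and $V^{\TT\g}=(V_\hor)^G$ for the subcomplex of basic elements. Examples of representations are the Chevalley--Eilenberg algebra $\CE(\g)=\bigwedge\g^*$ and the Weil algebra $\W\g=\bigwedge\g^*\otimes\mathrm S\g^*$. The latter is locally finite and has cohomology $\RR$. Its basic subalgebra is $S_G=(\mathrm S\g^*)^G$, with $\g^*$ in degree two and zero differential.

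Let $\mathcal A$ be a graded commutative algebra that is a representation, with $G$ acting by automorphisms and the $i_x$ by derivations. A \emph{connection} is an equivariant linear map $\theta\colon\g^*\to\mathcal A^1$ with $i_x\theta(\xi)=\xi(x)$. We write $\theta^a$ and $i_a$ for the components in dual bases. The following is the Mathai--Quillen isomorphism \cite[Chapter 4]{GS}.

\begin{lemma}\label{MQ}
If $\mathcal A$ has a connection, then $\mathcal A=\bigwedge\g^*\otimes\mathcal A_\hor$. For every representation $Y$, the projection $\mathcal A\to\mathcal A_\hor$ induces an equivariant isomorphism of graded spaces $(\mathcal A\otimes Y)_\hor\cong\mathcal A_\hor\otimes Y$, with inverse $\exp(\pm\sum_a\theta^a\otimes i_a)$.
\end{lemma}

\subsection{Modules and $A_\infty$-morphisms}

A module over a DG algebra $A$ is a complex $V$ with a unital map of DG algebras $\rho\colon A\to\End(V)$. A module over $\C(G)$ is smooth if $V$ is finite dimensional and $\rho$ is a smooth cochain in each degree.

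Let $\mathsf BA=\bigoplus_{r\ge0}A[1]^{\otimes r}$ be the bar coalgebra, and let $\tau\colon\mathsf BA\to A$ be the degree one projection onto the summand $r=1$. For any DG algebra $A'$, convolution makes $\Hom(\mathsf BA,A')$ a DG algebra. If $f\colon A\to A'$ is a map of DG algebras, then $\alpha=f\tau$ satisfies $d\alpha+\alpha^2=0$.

An \emph{$A_\infty$-morphism} $(V,\rho)\to(V',\rho')$ is an element $F=(F_r)_{r\geq0}$ of degree zero in $\Hom(\mathsf BA,\Hom(V,V'))$ such that
\begin{equation}\label{ainf}
dF+(\rho'\tau)F-F(\rho\tau)=0 .
\end{equation}
These are the closed morphisms of degree zero in the DG category of \cite{AQ}. The component $F_0$ is a chain map, and it is a module map if all the other components vanish. If $F_0$ is invertible then so is $F$. In that case $V$ and $V'$ are isomorphic in the derived category, because $F$ defines a quasi-isomorphism from the bar resolution of $V$ to $V'$.

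\subsection{Truncations}\label{trunc}

The category $\Ho_G(\TT\g)$ is the Verdier quotient of the homotopy category of $\Rep_G(\TT\g)$ by the acyclic objects. Both $\TT\g$ and $\C(G)$ lie in degrees $\le0$. Hence the canonical truncations $V_{\le n}=V^{<n}\oplus\ker(\delta|_{V^n})$ are subobjects. If $G$ is connected, it acts trivially on cohomology, so the successive quotients are quasi-isomorphic to sums of shifts of the trivial object $\RR$. Therefore $\RR$ generates both $\Ho_G(\TT\g)$ and $\Df(\C(G))$ as triangulated categories.

We will use two consequences of the five lemma. An exact functor that takes a generator to a generator, and is bijective on its graded endomorphisms, is an equivalence. A natural transformation of exact functors that is invertible on a generator is invertible.

\section{Smooth modules and representations}\label{smooth}

In this section $G$ is an arbitrary Lie group.

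\subsection{The differentiation functor}

For a smooth cube $\theta\colon[0,1]^k\to M$, set $[\theta]=\theta_*(\iota_1\times\dots\times\iota_1)$. This is the signed sum of the $k!$ simplices obtained by ordering the coordinates. For a permutation $\pi$ of the coordinates, and for a second cube $\theta'$, one has
\begin{equation}\label{cubes}
[\theta\circ\pi]=\mathrm{sgn}(\pi)[\theta],\qquad
[\theta\times\theta']=[\theta]\times[\theta'],\qquad
\partial[\theta]=\sum_j(-1)^{j+1}\big([\theta|_{t_j=1}]-[\theta|_{t_j=0}]\big).
\end{equation}
If $\theta$ is a smooth map defined near $0\in\RR^k$ and $s\in\RR^k$ is small, let $\theta_s$ be the cube $t\mapsto\theta(s_1t_1,\dots,s_kt_k)$. We write $\partial_s$ for the derivative $\partial^k/\partial s_1\cdots\partial s_k$ at $s=0$.

\begin{lemma}\label{nu}
For every smooth $k$-cochain $c$ on $M$ there is a unique $k$-form $\nu(c)$ such that, for all $\theta$,
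\[ \nu(c)\big(\partial_1\theta(0),\dots,\partial_k\theta(0)\big)=\partial_s\,c([\theta_s]). \]
\end{lemma}

\begin{proof}
Work in a chart and put $x=\theta(0)$. Taylor's formula in each variable gives
\[ \theta(u)=x+\sum_{I}u^Ia_I+\sum_iu_i^2r_i(u). \]
Here $I$ runs over the nonempty subsets of $\{1,\dots,k\}$, $u^I=\prod_{i\in I}u_i$, the $r_i$ are smooth, and $a_{\{i\}}=\partial_i\theta(0)$. Since $c$ is smooth, so is the function
\[ f(b,\epsilon,s)=c\Big(\Big[t\mapsto x+\sum_It^Ib_I+\sum_i\epsilon_it_i^2r_i(s_1t_1,\dots,s_kt_k)\Big]\Big) \]
near the origin. The function $f_0(b)=f(b,0,s)$ depends only on $b$ and $x$. We have
\[ c([\theta_s])=f\big((s^Ia_I),(s_i^2),s\big)\equiv f_0\big((s^Ia_I)\big)\pmod{s_1^2,\dots,s_k^2}. \]
Regard $a_I$ as the vector $b$ whose only nonzero entry is $b_I=a_I$. The chain rule gives
\[ \partial_s\,c([\theta_s])=\sum_{\{I_1,\dots,I_m\}}D^mf_0(0)(a_{I_1},\dots,a_{I_m}), \]
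where the sum is over the partitions of $\{1,\dots,k\}$.

By \eqref{cubes}, permuting $\{1,\dots,k\}$ multiplies $f_0$ by the sign of the permutation. If a block of a partition has two elements, their transposition fixes all the arguments of the corresponding term, so that term is zero. Only $D^kf_0(0)(a_{\{1\}},\dots,a_{\{k\}})$ remains. This is multilinear and alternating in the $\partial_i\theta(0)$, and smooth in $x$.
\end{proof}

\begin{lemma}\label{nuprop}
The map $\nu$ commutes with pull-backs and satisfies $\nu(c\circ\partial)=d\nu(c)$. If $c$ is integration of a form $\omega$, then $\nu(c)=\omega$.
\end{lemma}

\begin{proof}
The first claim follows from the definition. For the second we may then take $\theta$ to be the identity near $0\in\RR^{k+1}$. The face $t_j=0$ of $\theta_s$ does not depend on $s_j$, so $\partial_s$ kills its contribution. On the face $t_j=1$, differentiating in the variables other than $s_j$ gives $\nu(c)_{s_je_j}(e_1,\dots,\widehat{e_j},\dots,e_{k+1})$. Differentiating in $s_j$ and summing as in \eqref{cubes} gives $d\nu(c)_0(e_1,\dots,e_{k+1})$. For the last claim, $c([\theta_s])$ is the integral of $\theta^*\omega$ over the box $\prod_i[0,s_i]$.
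\end{proof}

For $x\in\g$, let $\sigma[x]$ be the $1$-simplex $t\mapsto\exp(tx)$.

\begin{proposition}\label{dif}
Let $(V,\rho)$ be a smooth module. The action of the points of $G$, together with the operators $i_x=\frac{d}{ds}\big|_{s=0}\rho(\sigma[sx])$, defines an object $\D(V)$ of $\Rep_G(\TT\g)$, functorially in $V$. Moreover,
\begin{equation}\label{form}
\nu(\rho)_g(gx_1,\dots,gx_k)=\rho(g)\,i_{x_1}\cdots i_{x_k}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $i_x=\nu(\rho)_e(x)$ is linear in $x$. Take $\theta(u)=g\exp(u_1x_1)\cdots\exp(u_kx_k)$. By \eqref{cubes}, $[\theta_s]=g\,\sigma[s_1x_1]\cdots\sigma[s_kx_k]$ in $\C(G)$. Applying $\rho$ and $\partial_s$ gives \eqref{form}. Since $\nu(\rho)$ is alternating, the $i_x$ anticommute. Points are cycles, so they act by chain maps. The remaining relations follow by applying $\rho$ to
\[ g\,\sigma[sx]\,g^{-1}=\sigma[s\Ad_gx],\qquad \partial\sigma[sx]=\exp(sx)-e, \]
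and differentiating. A module map clearly commutes with the $i_x$.
\end{proof}

\subsection{The integration functor}

We recall the construction of \cite{AA} in our sign conventions. For $V\in\Rep_G(\TT\g)$, define $\End(V)$-valued forms on $G$ by
\[ \Phi^k_g(gx_1,\dots,gx_k)=g\,i_{x_1}\cdots i_{x_k}. \]

\begin{proposition}\label{int}
The formula $\rho(\sigma)=\int_\sigma\Phi^k$ defines a smooth module $\I(V)$, functorially in $V$, which satisfies (a)--(d). One has $\D\I=\id$. For any smooth module $(V,\rho)$, the action on $\I\D(V)$ is $\sigma\mapsto\int_\sigma\nu(\rho)$.
\end{proposition}

\begin{proof}
At $(g,h)$, the differential of $\mu$ sends $(gx,0)$ to $gh\Ad_{h^{-1}}x$ and $(0,hy)$ to $ghy$. So the value of $\mu^*\Phi^{p+q}$ on $(gx_1,0),\dots,(gx_p,0),(0,hy_1),\dots,(0,hy_q)$ is
\[ g\,i_{x_1}\cdots i_{x_p}\,h\,i_{y_1}\cdots i_{y_q}. \]
By Fubini's theorem, $\rho$ is multiplicative.

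Expand $[\delta,i_{x_1}\cdots i_{x_{k+1}}]$ by the Leibniz rule, and move each $L_{x_j}$ to the left using $i_xL_y=L_yi_x+i_{[x,y]}$. The result is
\[ \sum_j(-1)^{j+1}L_{x_j}\,i_{x_1}\cdots\widehat{i_{x_j}}\cdots i_{x_{k+1}}
+\sum_{l<j}(-1)^{l+j}i_{[x_l,x_j]}\,i_{x_1}\cdots\widehat{i_{x_l}}\cdots\widehat{i_{x_j}}\cdots i_{x_{k+1}}. \]
Multiplied on the left by $g$, this is the value of $d\Phi^k$ on the left invariant fields $x_j$. Hence $d\Phi^k=[\delta,\Phi^{k+1}]$, and $\rho$ is a chain map by Stokes' theorem.

Integrals of forms satisfy (b)--(d). The last two claims follow from Lemma \ref{nuprop} and \eqref{form}.
\end{proof}

\subsection{Distributional chains}

By a \emph{polytope} we mean a compact convex polytope with nonempty interior in some $\RR^N$, $N\ge0$. The affine $k$-simplices of a polytope $P$ are the points of $P^{k+1}$. They span a complex $\Caff(P)$. Let $\hC_k(P)$ be the continuous dual of $C^\infty(P^{k+1})$. Point masses give an inclusion $j\colon\Caff(P)\to\hC(P)$.

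In terms of vertices, the boundary, the push-forward by an affine map, the cone on a point and the product $\times$ are finite signed sums of affine maps. They therefore extend to $\hC$ by transposition; for $\times$ one uses the tensor product of distributions. The usual identities persist, since they are transposes of identities between smooth functions that can be checked pointwise. In particular, $\times$ is an associative chain map. The augmentation $\varepsilon\colon\hC(P)\to\RR$, which evaluates a $0$-chain on the function $1$, is multiplicative. The cone shows that $\ker\varepsilon$ is acyclic.

Let $(V,\rho)$ be a smooth module and $f\colon P\to G$ a smooth map. The function that sends an affine $k$-simplex $a$ to $\rho(f_*a)$ is smooth on $P^{k+1}$. Pairing with it defines a map $\rho_f\colon\hC(P)\to\End(V)$.

\begin{lemma}\label{rhof}
The map $\rho_f$ is a chain map, and $\rho_f\circ h_*=\rho_{f\circ h}$ for affine $h$. If $(f\cdot f')(x,y)=f(x)f'(y)$, then
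\[ \rho_{f\cdot f'}(\lambda\times\lambda')=\rho_f(\lambda)\rho_{f'}(\lambda'). \]
\end{lemma}

\begin{proof}
These identities hold for point masses because $\rho$ is a map of DG algebras. So they are identities between smooth functions of the vertices, and we can pair them with arbitrary distributions.
\end{proof}

A function $\varphi\in C^\infty(P^{k+1})$, extended smoothly to $(\RR^N)^{k+1}$, is a smooth cochain on $\RR^N$ that depends only on the vertices. The form $\nu(\varphi)$ is obtained by applying differential operators to $\varphi$ and restricting to the diagonal. Its restriction to $P$ is thus independent of the extension and continuous in $\varphi$. Define
\[ \gamma\colon\Caff(P)\to\hC(P),\qquad \gamma(a)(\varphi)=\int_a\nu(\varphi). \]

\begin{lemma}\label{gamma}
The map $\gamma$ is a chain map, natural for affine maps, which agrees with $j$ in degree zero. It satisfies $\gamma(a\times b)=\gamma(a)\times\gamma(b)$. For a smooth module $(V,\rho)$, let $\rho'$ be the action on $\I\D(V)$. Then
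\[ \rho_f(j(a))=\rho(f_*a),\qquad \rho_f(\gamma(a))=\rho'(f_*a). \]
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{nuprop} and Stokes' theorem. For the product we may take $a=\iota_p$ and $b=\iota_q$, by naturality. Let $[x;s]$ be the chain of the affine cube with corner $x$ and edges $s_ie_i$. By \eqref{cubes}, both sides send $\varphi$ to
\[ \int_{\Delta_p}\int_{\Delta_q}\partial_s\partial_{s'}\,\varphi\big([x;s]\times[y;s']\big)\,dy\,dx . \]
The formula for $j$ is the definition of $\rho_f$. Finally, $\nu$ can be computed with affine maps $\theta$, and then it only involves affine simplices. Hence $\rho_f(\gamma(a))=\int_a\nu(f^*\rho)=\int_{f_*a}\nu(\rho)$, and Proposition \ref{int} applies.
\end{proof}

\subsection{Every smooth module is $A_\infty$-isomorphic to an integral}

The sums $\mathcal C=\bigoplus_P\Caff(P)$ and $\widehat{\mathcal C}=\bigoplus_P\hC(P)$ over all polytopes are DG algebras under $\times$. Both $j$ and $\gamma$ are maps of DG algebras $\mathcal C\to\widehat{\mathcal C}$. Let $\mathcal U_r$ be the graded space of families of linear maps
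\[ T\colon\Caff(P_1)[1]\otimes\dots\otimes\Caff(P_r)[1]\longrightarrow\hC(P_1\times\dots\times P_r) \]
that are natural for affine maps in each $P_i$. The degreewise product $\mathcal U=\prod_{r\ge0}\mathcal U_r$ is a DG subalgebra of $\Hom(\mathsf B\mathcal C,\widehat{\mathcal C})$. It contains $\alpha=j\tau$ and $\beta=\gamma\tau$, which satisfy $d\alpha+\alpha^2=d\beta+\beta^2=0$.

\begin{lemma}\label{universal}
There is an element $u\in\mathcal U$ of degree zero such that $u_0=1$ and $du+\beta u-u\alpha=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N=\prod_r\mathcal N_r$ consist of the families with values in $\ker\varepsilon$. It is a DG ideal, and it contains $\beta-\alpha$. Write $d=d_0+d_1$, where $d_0$ preserves $r$ and $d_1$ raises it by one.

We claim that $(\mathcal N_r,d_0)$ is acyclic. A natural family is determined by its values on the tensors $\iota=\iota_{n_1}\otimes\dots\otimes\iota_{n_r}$, and these values can be chosen freely. Given $T$ with $d_0T=0$, we solve $d_0T'=T$ by induction on $\sum n_i$. The equation prescribes the boundary of $T'(\iota)$ in terms of $T(\iota)$ and $T'(\partial\iota)$. The prescribed element is a cycle of $\ker\varepsilon$, by the induction hypothesis, so it is a boundary. This proves the claim.

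The operator $D(x)=dx+\beta x-(-1)^{|x|}x\alpha$ on $\mathcal U$ squares to zero and preserves $\mathcal N$. It differs from $d_0$ by terms that raise $r$. Solving for one value of $r$ at a time, we see that $(\mathcal N,D)$ is acyclic. Now $D(1)=\beta-\alpha$ is a cocycle of $\mathcal N$, so $D(1+m)=0$ for some $m\in\mathcal N$ of degree zero. As $\mathcal N_0$ vanishes in degree zero, we can take $u=1+m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
In view of Propositions \ref{dif} and \ref{int}, it remains to construct $F_V$ and prove the last assertion. Let $(V,\rho)$ be smooth, and let $\rho'$ be the action on $\I\D(V)$. For simplices $\sigma_i$ of dimension $n_i$, set
\[ \ev(T)(\sigma_1,\dots,\sigma_r)=\rho_{\sigma_1\cdot\ldots\cdot\sigma_r}\big(T(\iota_{n_1},\dots,\iota_{n_r})\big). \]
This defines a map $\ev\colon\mathcal U\to\Hom(\mathsf B\C(G),\End(V))$. By the naturality of $T$ and Lemma \ref{rhof}, for smooth maps $f_i\colon P_i\to G$ and affine chains $a_i$ we have
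\[ \ev(T)(f_{1*}a_1,\dots,f_{r*}a_r)=\rho_{f_1\cdot\ldots\cdot f_r}\big(T(a_1,\dots,a_r)\big). \]
Apply this to the chains $\partial\sigma=\sigma_*\partial\iota_n$ and $\sigma\sigma'=(\sigma\cdot\sigma')_*(\iota_n\times\iota_{n'})$ that occur in the bar differential. Since each $\rho_f$ is a chain map, it follows that $\ev$ commutes with $d$. It preserves products by Lemma \ref{rhof}.

By Lemma \ref{gamma}, $\ev(\alpha)=\rho\tau$ and $\ev(\beta)=\rho'\tau$. Therefore $F_V=\ev(u)$ satisfies \eqref{ainf}, and its component of order zero is the identity. It is natural in $V$ because $u$ does not depend on $V$.

Suppose that thin simplices act by zero. Let $r\ge1$ and $n=\sum n_i$. The element $u_r(\iota_{n_1},\dots,\iota_{n_r})$ is an $(n+r)$-chain on a polytope $P$ of dimension $n$. Every $(n+r)$-simplex of $G$ that factors through $P$ is thin, so this chain is paired with the zero function. Thus $F_V$ has no higher components, and \eqref{ainf} says that $\rho=\rho'$. The converse is part of Proposition \ref{int}.
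\end{proof}

\section{The homotopy category of representations}\label{homotopy}

In this section $G$ is connected. The functor $\I$ preserves shifts, cones, homotopies and cohomology, so it induces an exact functor $\Ho_G(\TT\g)\to\Df(\C(G))$.

\subsection{The reductive part and equivariant cochains}\label{reductive}

Fix closed subgroups $Z\subseteq H\subseteq G$, with $Z$ normal in $G$, such that:
\begin{enumerate}
\item[(R1)] $Z$ acts trivially on every finite dimensional representation of $G$;
\item[(R2)] $G/Z=R\rtimes(H/Z)$, with $R$ simply connected and solvable;
\item[(R3)] every finite dimensional representation of $H/Z$ is completely reducible.
\end{enumerate}
We call $H$ a \emph{reductive part} of $G$. If $G$ is simply connected, take $Z=1$ and a Levi decomposition. If $G$ is compact, take $Z=1$ and $H=G$. In general, take for $Z$ the intersection of the kernels of the finite dimensional representations. Then $G/Z$ has a faithful representation, and every connected Lie group with a faithful representation has a decomposition satisfying (R2) and (R3); see \cite{HM} and \cite[Chapter XVIII]{Ho2}.

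Since $G/H\cong R$ is contractible, $H$ is connected. For a maximal compact subgroup $K\subseteq H$, the inclusion $K\to G$ is a homotopy equivalence. By (R1) and (R3), $\h$ is reductive and has an $H$-invariant complement in $\g$. Hence both $\W\h$ and $\W\g$ have connections for $H$.

For a representation $V$ of $(H,\TT\h)$, consider the DG $S_H$-module
\[ \E_H(V)=(\W\h\otimes V)^{\TT\h}. \]

\begin{lemma}\label{exact}
Let $\mathcal A$ be $\W\h$ or $\W\g$. Consider the representations $Y$ of $(H,\TT\h)$ that are bounded below, finite dimensional in each degree, and fixed by $Z$. On these, the functor $Y\mapsto(\mathcal A\otimes Y)^{\TT\h}$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
The functor is exact by Lemma \ref{MQ} and (R3). Passing to cones, it suffices to treat an acyclic $Y$. Such a $Y$ is the union of the $Y_{\le n}$, and $Y_{\le n}/Y_{\le n-1}$ is a two term complex whose differential is invertible. The inverse commutes with $H$, and it anticommutes with the $i_x$ for degree reasons. So these quotients are contractible as representations, and the functor takes them to acyclic complexes.
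\end{proof}

Thus $\E_H$ is an exact functor $\Ho_G(\TT\g)\to\Perf(S_H)$, with $\E_H(\RR)=S_H$.

\begin{lemma}\label{weil}
For $V\in\Rep_G(\TT\g)$, the restriction $q\colon\W\g\to\W\h$ induces a quasi-isomorphism $(\W\g\otimes V)^{\TT\h}\to\E_H(V)$. Also, the cohomology of $\E_H(\CE(\h))$ is $\RR$, in degree zero.
\end{lemma}

\begin{proof}
By Lemma \ref{exact}, the unit maps give quasi-isomorphisms
\[ (\W\g\otimes V)^{\TT\h}\longrightarrow(\W\h\otimes\W\g\otimes V)^{\TT\h}\longleftarrow\E_H(V). \]
The map $w\otimes x\otimes v\mapsto w\,q(x)\otimes v$ is a left inverse of the second arrow, so it is a quasi-isomorphism. Its composite with the first arrow is the map in the statement.

The projection $\CE(\h)\to\RR$ is a chain map. By Lemma \ref{MQ} it identifies $\E_H(\CE(\h))$ with $(\W\h)^H$, whose cohomology is $\RR$ by (R3).
\end{proof}

\subsection{Representations are perfect modules over invariant polynomials}

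\begin{lemma}\label{X}
There is a locally finite representation $X$ of $(G,\TT\g)$, with a basic cocycle $1$, and a map $p\colon X\to\W\h$ of representations of $(H,\TT\h)$, with $p(1)=1$, such that:
\begin{enumerate}
\item[(1)] $p\otimes\id\colon(X\otimes V)^{\TT\g}\to\E_H(V)$ is a quasi-isomorphism for all $V\in\Rep_G(\TT\g)$;
\item[(2)] every finite subset of $X$ lies in a finite dimensional subrepresentation $X'\ni1$ for which $\RR\to X'$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ and $\ev_o\colon J\to\RR$ be as in Proposition \ref{J}. Put $X=J\otimes\W\g$ and $p=\ev_o\otimes q$. That proposition identifies $(X\otimes V)^{\TT\g}$ with $(\W\g\otimes V)^{\TT\h}$, so (1) follows from Lemma \ref{weil}.

For (2), note that $X$ lies in degrees $\ge0$ and has cohomology $\RR$. Start with any finite dimensional subrepresentation $X'$ containing $1$ and the given subset. Then $\HH^0(X')=\RR$. Suppose that the top nonzero cohomology of $X'$ is in degree $m>0$. Choose cocycles representing a basis of $\HH^m(X')$, choose primitives for them in $X^{m-1}$, and add to $X'$ the subrepresentation that the primitives generate. The result is finite dimensional, differs from $X'$ only in degrees less than $m$, and has no cohomology in degrees $\ge m$. After finitely many steps we are done.
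\end{proof}

\begin{proposition}\label{perf}
The functor $\E_H\colon\Ho_G(\TT\g)\to\Perf(S_H)$ is an equivalence.
\end{proposition}

\begin{proof}
By \S\ref{trunc}, it suffices to show that the map $\Hom_{\Ho}(\RR,V)\to\HH^0(\E_H(V))$ is bijective for all $V$. A morphism $\RR\to V$ is represented by a quasi-isomorphism $V\to V'$ and a basic cocycle $v\in V'$ of degree zero. Its image is the class of $1\otimes v$ in $\HH^0(\E_H(V'))\cong\HH^0(\E_H(V))$.

Suppose that this class vanishes. By Lemma \ref{X}, $1\otimes v$ is exact in $(X\otimes V')^{\TT\g}$, hence in $(X'\otimes V')^{\TT\g}$ for some $X'$ as in (2). So the composite $\RR\to V'\to X'\otimes V'$ is null-homotopic. The second arrow is a quasi-isomorphism, and therefore the morphism is zero.

Conversely, by Lemma \ref{X} any class in $\HH^0(\E_H(V))$ is represented by $(p\otimes\id)(z)$, for a basic cocycle $z\in X'\otimes V$ and some $X'$ as in (2). The pair $(V\to X'\otimes V,\,z)$ is a morphism $\RR\to V$. The map $w\otimes x\otimes v\mapsto w\,p(x)\otimes v$ is a left inverse of the quasi-isomorphism $\E_H(V)\to\E_H(X'\otimes V)$, and it sends $1\otimes z$ to $(p\otimes\id)(z)$. So this morphism maps to the given class.
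\end{proof}

\subsection{The case where $G$ is compact}

\begin{proposition}\label{compact}
If $K$ is compact and connected, then $\I\colon\Ho_K(\TT\kk)\to\Df(\C(K))$ is an equivalence.
\end{proposition}

\begin{proof}
Consider the maps $\kappa_n(V)\colon\Hom(\RR,V[n])\to\Hom(\RR,\I(V)[n])$ induced by $\I$. We must show that every $\kappa_n(\RR)$ is bijective. This holds for $n\le0$: both sides vanish for $n<0$, and both are spanned by the identity for $n=0$.

Let $M=\CE(\kk)$. We claim that, in both categories, $\Hom(\RR,M[n])$ vanishes for $n\neq0$ and is spanned by the unit $\RR\to M$ for $n=0$. In $\Ho_K(\TT\kk)$ this follows from Proposition \ref{perf} and Lemma \ref{weil}. For the other category, the chain map $\epsilon\colon M\to\RR$ corresponds by adjunction to a module map
\[ \I(M)\to\Hom(\C(K),\RR),\qquad m\mapsto\big(\sigma\mapsto\pm\epsilon(\rho(\sigma)m)\big). \]
By the definition of $\Phi$, this map integrates the left invariant form determined by $m$, up to a sign that depends only on the degree. It is a quasi-isomorphism, by the theorems of Chevalley--Eilenberg and de Rham. The target is coinduced, so the derived morphisms into it from the module $\RR$ are computed by the complex $\Hom(\RR,\RR)$. This proves the claim.

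Put $Q=M/\RR$. By the claim, the connecting maps identify $\kappa_n(Q)$ with $\kappa_{n+1}(\RR)$ for $n\ge0$. Let $(P_m)$ be the statement that $\kappa_n(\RR)$ is bijective for $n<m$ and injective for $n=m$. We know $(P_0)$. Assume $(P_m)$. The cohomology of $Q$ lies in degrees $\ge1$. The four lemmas, applied to the truncations of $Q$, show that $\kappa_n(Q)$ is bijective for $n<m+1$ and injective for $n=m+1$. This gives $(P_{m+2})$, and the induction is complete.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem B]
The upper equivalence is $\E_H$. The inclusion $\C(K)\to\C(G)$ is a quasi-isomorphism of DG algebras, so restriction is an equivalence $\Df(\C(G))\to\Df(\C(K))$. Using Propositions \ref{compact} and \ref{perf} for $K$, we define the lower equivalence as the composite
\[ \Df(\C(G))\simeq\Df(\C(K))\simeq\Ho_K(\TT\kk)\simeq\Perf(S_K). \]
Integration commutes with restriction to $K$, so this composite sends $\I(V)$ to $\E_K(V)$. The restriction $\W\h\to\W\kk$ gives a natural map
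\begin{equation}\label{base}
S_K\otimes^{\mathbf L}_{S_H}\E_H(V)\longrightarrow\E_K(V).
\end{equation}
It is an isomorphism for $V=\RR$, hence for all $V$. So the square commutes. The description of the essential image is Theorem A.

(1) If $H$ is compact, then $H=K$ and the right vertical arrow is an equivalence. Conversely, if $\I$ is an equivalence, then $\res$ is bijective. By Chevalley's theorem, the invariant polynomials of a reductive Lie algebra are freely generated by polynomials of degrees $d_i$, and $\sum(2d_i-1)$ is the dimension of the Lie algebra \cite{GHV}. Hence $\dim H=\dim K$, and $H=K$.

(2) Suppose that $\res$ is surjective. Since $S_K$ is a polynomial algebra, $\res$ has a section that is a map of graded algebras. Extension of scalars along the section is a right inverse of the right vertical arrow.

Conversely, let $y\in S_K$ be nonzero and homogeneous of degree $n\geq2$. It corresponds to a morphism $\RR[-n]\to\RR$ in $\Df(\C(G))$, whose cone has cohomology $\RR\oplus\RR[1-n]$. Suppose that this cone is isomorphic to $\I(V)$. Truncating $V$ shows that it too is the cone of a morphism $\RR[-n]\to\RR$, given by some $x\in S_H$ of degree $n$. Then the cones of $y$ and $\res(x)$ are isomorphic in $\Perf(S_K)$. The annihilators of their degree zero cohomology are the ideals $(y)$ and $(\res(x))$. So $y$ is a scalar multiple of $\res(x)$.
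\end{proof}

\section{Examples and the limits of the correspondence}\label{examples}

\subsection{Examples}

\begin{example}\label{tensor}
The Alexander--Whitney coproduct defines a tensor product of modules, which preserves smoothness. It does not preserve (b). Let $G=\RR$, and let $V$ have a basis $v_0,v_1$ in degrees $0,-1$, with $\delta=0$, trivial action of $G$, and $i_1v_0=v_1$. A $2$-simplex with vertices $x_0,x_1,x_2$ acts on $\I(V)\otimes\I(V)$ by
\[ v_0\otimes v_0\mapsto\pm(x_1-x_0)(x_2-x_1)\,v_1\otimes v_1, \]
although every $2$-simplex of $\RR$ is thin. So $F_V$ cannot be replaced by a strict isomorphism in Theorem A, and the monoidal assertion of \cite{AA} needs to be amended.

Theorem A provides the amendment. For any $G$ and $V,W\in\Rep_G(\TT\g)$, the simplex $\sigma[sx]$ acts on $\I(V)\otimes\I(W)$ by
\[ 1\otimes\rho_W(\sigma[sx])+\rho_V(\sigma[sx])\otimes\exp(sx). \]
The derivative at $s=0$ is $1\otimes i_x+i_x\otimes1$. Thus $\D(\I(V)\otimes\I(W))=V\otimes W$, and we obtain a natural $A_\infty$-isomorphism $\I(V)\otimes\I(W)\to\I(V\otimes W)$.
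\end{example}

\begin{example}\label{wild}
Let $z$ generate the centre of $\widetilde{\mathrm{SL}}_2(\RR)$. Let $G$ be the quotient of $\widetilde{\mathrm{SL}}_2(\RR)\times\RR$ by the discrete central subgroup generated by $(z,\sqrt2)$ and $(e,1)$. The form $dt$ on the second factor descends to a closed bi-invariant form on $G$. Its periods identify $\pi_1(G)$ with $\mathbb Z+\mathbb Z\sqrt2$.

For a $\mathbb Q$-linear map $\psi\colon\RR\to\RR$, let $V_\psi$ have a basis $v_0,v_1$ in degrees $0,-1$, with $\delta=0$. Let points act by the identity, let a $1$-simplex $\sigma$ act by $v_0\mapsto\psi(\int_\sigma dt)\,v_1$, and let higher simplices act by zero. Since $dt$ is closed and bi-invariant, this is a module. It satisfies (a), (b) and (d).

The action of $\HH_1(G)\cong\RR^2$ on the cohomology of $V_\psi$ is given by the pair $(\psi(1),\psi(\sqrt2))$, which is arbitrary. Up to a scalar, this pair is an invariant of the quasi-isomorphism class. So the $V_\psi$ fall into infinitely many classes. On the other hand, a representation with the same cohomology is the cone of a morphism given by an element of degree two in $S_H$. Here $\h$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\oplus\RR$, so these elements form a space of dimension at most one. Hence at most two of the classes contain a smooth module.
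\end{example}

\begin{example}
Let $G$ be simply connected with Levi subalgebra $\h$. If $\h$ is a complex semisimple Lie algebra, then $\res$ is surjective: extend a polynomial on $\kk$ holomorphically and take the real part. It is also surjective for $\mathfrak{sl}(2m+1,\RR)$ and $\mathfrak{so}(2m+1,1)$, because the invariants of $\mathfrak{so}(2m+1)$ are generated by traces of powers. It is not surjective for $\mathfrak{sl}(2m,\RR)$ and $\mathfrak{so}(2m,1)$ with $m\ge2$. There the restricted polynomials are generated by traces, so they are invariant under $\mathrm O(2m)$, whereas the Pfaffian is not.
\end{example}

\subsection{Local systems with no finite dimensional model}

We use two results on lattices.
\begin{itemize}
\item If $L$ is a noncompact connected simple Lie group with trivial centre, then $L\times L$ has a cocompact lattice whose projections to both factors are dense \cite{BH}, \cite[\S18.7]{WM}.
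\item Let $\Gamma$ be a lattice in a connected semisimple Lie group. Suppose that no epimorphism onto a group locally isomorphic to $\mathrm{SO}(1,n)$ or $\mathrm{SU}(1,n)$ maps $\Gamma$ to a lattice. Then $\HH^1(\Gamma,W)=0$ for every finite dimensional real representation $W$ of $\Gamma$ \cite{St}.
\end{itemize}
The next lemma combines Cartan's description of $\HH^*(\g,\kk)$ with a standard averaging argument.

\begin{lemma}\label{lattice}
Let $G$ be simply connected and semisimple, and let $\Gamma\subset G$ be a cocompact lattice. The kernel of $S_K=\HH^*(BG)\to\HH^*(\Gamma,\RR)$ is the ideal generated by $\res(S_G^{>0})$.
\end{lemma}

\begin{proof}
Since $G/K$ is contractible, $B\Gamma$ is the homotopy quotient of $\Gamma\backslash G$ by $K$. By the equivariant de Rham theorem \cite{GS}, the map in question is $S_K\to\HH^*(\E_K(\Omega(\Gamma\backslash G)))$.

In terms of left invariant forms, $\Omega(\Gamma\backslash G)=C^\infty(\Gamma\backslash G)\otimes\bigwedge\g^*$. Integration against the invariant probability measure shows that $\CE(\g)$ is a direct summand of this representation. So the kernel is that of $S_K\to\HH^*(\E_K(\CE(\g)))$. By \eqref{base} and Lemma \ref{weil}, with $H=G$, this is the canonical map $S_K\to\mathrm{Tor}^{S_G}(S_K,\RR)$. Its kernel is the stated ideal.
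\end{proof}

\begin{proof}[Proof of Theorem C]
Conditions (1) and (2) are equivalent by Theorem B, and (2) implies (3). Suppose that (1) fails. The Levi subgroup is a product of simple groups, and $\res$ is the tensor product of their restriction maps. So (1) fails for one simple factor, which must be noncompact. That factor is a retract of $G$, so (3) for $G$ implies (3) for the factor. We may therefore assume that $G$ is simple and noncompact.

If $S_K^{>0}$ were contained in the ideal generated by $\res(S_G^{>0})$, induction on the degree would show that $\res$ is surjective. So there is a homogeneous $y\in S_K$, of degree $n\ge2$, outside this ideal. We use the identification $\mathrm{Ext}^*_{\C(G)}(\RR,\RR)\cong\HH^*(BG)$, which is natural for homomorphisms of Lie groups, including discrete ones. Let $M_y\in\Df(\C(G))$ be the cone of the morphism $\RR[-n]\to\RR$ given by $y$.

Choose a cocompact lattice with dense projections in $\Ad(G)\times\Ad(G)$, and let $\Gamma\subset G\times G$ be its preimage. This is again a cocompact lattice with dense projections. An epimorphism from $G\times G$ onto a group with simple Lie algebra kills one factor, so it maps $\Gamma$ to a dense subgroup. By Starkov's theorem, $\HH^1(\Gamma,W)=0$ for all finite dimensional $W$. Hence all finite dimensional representations of $\Gamma$ are completely reducible.

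Suppose that $M_y$ is isomorphic to a finite dimensional module $V$. Let $\Gamma$ act on $V$ through the first projection and the points of $G$. By complete reducibility, $V$ is isomorphic to its cohomology in the derived category of $\RR[\Gamma]$. So the truncation triangle of $V$ splits there, and the pull-back of $y$ to $\HH^n(\Gamma,\RR)$ is zero. But $y\otimes1\in S_K\otimes S_K$ is not in the ideal generated by the restrictions of $S_{G\times G}^{>0}$. This contradicts Lemma \ref{lattice} for $G\times G$. Thus (3) fails.
\end{proof}

\appendix
\section{Exponential polynomial forms on $G/H$}\label{app}

We keep the notation of \S\ref{reductive}. The complex $\Omega(G/H)$ is a representation of $(G,\TT\g)$, where $i_x$ is contraction with the vector field $\widehat x$ generated by $\exp(-tx)$. Let $\ev_o\colon\Omega(G/H)\to\RR$ evaluate the degree zero component at the base point $o$. This is a map of representations of $(H,\TT\h)$, since $\widehat x$ vanishes at $o$ for $x\in\h$.

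\begin{proposition}\label{J}
There is a locally finite subrepresentation $J\subseteq\Omega(G/H)$, containing $1$, whose cohomology is $\RR$ and such that
\[ \ev_o\otimes\id\colon(J\otimes Y)^{\TT\g}\longrightarrow Y^{\TT\h} \]
is an isomorphism for every locally finite representation $Y$ of $(G,\TT\g)$.
\end{proposition}

\begin{proof}
The group $Z$ acts trivially on $G/H$ and on $Y$. Replacing $G$ by $G/Z$, and $Y$ by its subcomplex of $Z$-basic elements, we may assume that $G=R\rtimes H$. Then $G/H=R$, where $R$ acts by left translations and $H$ by conjugation.

Let $\rr$ be the Lie algebra of $R$ and $\n=[\g,\rr]$. This ideal acts nilpotently on every finite dimensional $\g$-module. The group $H$ acts trivially on $\rr/\n$. By (R3), there are $H$-fixed vectors $y_1,\dots,y_m\in\rr$ that project to a basis of $\rr/\n$. Put $e(s)=\exp(s_1y_1)\cdots\exp(s_my_m)$. The map $(s,w)\mapsto e(s)\exp(w)$ is a diffeomorphism $\RR^m\times\n\to R$.

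Let $E$ be the algebra of real functions on $\RR^m$ that are finite sums of terms $P(s)e^{\lambda\cdot s}$, with $P$ a complex polynomial and $\lambda\in\mathbb C^m$. Let $\mathcal F=E\otimes\mathrm{Pol}(\n)$. We define $J$ as the complex of forms on $\RR^m\times\n$ with coefficients in $\mathcal F$. In one variable, $d/ds$ is surjective on polynomials and on exponential polynomials, with the constants as kernel. By the K\"unneth formula, the cohomology of $J$ is $\RR$.

Next we compute the vector fields. Write $e(s)^{-1}de(s)=\sum_jz_j(s)\,ds_j$. The $z_j$ have coefficients in $E$, as does $\Ad_{e(s)^{\pm1}}$, and $z_j\equiv y_j$ modulo $\n$. The right invariant Maurer--Cartan form of $R$ is
\[ \theta=\Ad_{e(s)}\Big(\sum_jz_j(s)\,ds_j+\theta_N\Big), \]
where $\theta_N$ is that of $N=\exp\n$, which is polynomial in $w$. So the components of $\theta$ lie in $J$. For $x\in\rr$ with $x\equiv\sum_jx_jy_j$ modulo $\n$, the equation $\theta(\widehat x)=-x$ gives
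\[ -\widehat x=\sum_jx_j\frac{\partial}{\partial s_j}+\Big(\Ad_{e(s)^{-1}}x-\sum_jx_jz_j(s)\Big)^{\mathrm r}. \]
Here $v^{\mathrm r}$ is the right invariant vector field on $N$ defined by $v\in\n$. The group $H$ fixes $s$ and acts linearly on $w$. Hence all the fields $\widehat x$, $x\in\g$, have coefficients in $\mathcal F$, and $J$ is stable under $\TT\g$.

To prove local finiteness, choose a basis of $\n$ adapted to the lower central series. Give weight $l$ to the coordinates dual to the $l$-th layer, and filter $\mathrm{Pol}(\n)$ by weighted degree. The steps of this filtration are finite dimensional and $H$-stable. By the Baker--Campbell--Hausdorff formula, each $v^{\mathrm r}$ lowers the filtration. On the associated graded of $\mathcal F$, an element of $\rr$ therefore acts by a constant vector field in $s$, which is locally finite on $E$. So every element of $\rr$, and of $\h$, acts locally finitely on $\mathcal F$.

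By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal F$ is a union of finite dimensional $\g$-modules. The same holds for $J$, which is generated as an algebra by $\mathcal F$ and $d\mathcal F$. These modules are $G$-stable because $G$ is connected. Applying $d$ and contractions to one of them yields a finite dimensional subrepresentation. Thus $J$ is locally finite.

Finally, we may assume that $Y$ is finite dimensional. The form $-\theta$ is a connection for the action of $R$ on itself, and the horizontal forms are the functions. By Lemma \ref{MQ}, the $R$-basic elements of $\Omega(R)\otimes Y$ are exactly the elements
\[ \exp\Big(\pm\sum_a\theta^a\otimes i_a\Big)\big(r\mapsto r\cdot y\big),\qquad y\in Y. \]
They lie in $J\otimes Y$. Indeed, $\theta^a\in J$, and $e(s)\exp(w)\cdot y$ has coefficients in $\mathcal F$ because $\n$ acts nilpotently. So $\ev_o\otimes\id\colon(J\otimes Y)^{\TT\rr}\to Y$ is bijective. It is a map of representations of $(H,\TT\h)$, and taking $H$-basic elements completes the proof.
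\end{proof}

\end{document}
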